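\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathrm G}
\newcommand{\f}{\varphi}
\newcommand{\W}{\wedge}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frn}{\mathfrak n}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\numberwithin{equation}{section}

\title[Exact G$_2$-structures and abelian ideals]
{Exact G$_{\mathbf 2}$-structures, abelian ideals and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

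\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fino, Mart\'in-Merch\'an and Raffero that an invariant
$\G_2$-structure on a compact quotient $\Gamma\backslash\G$ of a Lie group by a discrete subgroup
is never exact. The proof uses no classification of Lie algebras and no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a $7$-manifold $M$ is given by a $3$-form $\f$ whose stabilizer at each point is
isomorphic to the compact Lie group $\G_2$. It is \emph{closed} if $d\f=0$, and \emph{exact} if $\f$ is the
differential of a $2$-form. Whether a compact manifold can carry an exact $\G_2$-structure is a well-known
question, see for instance \cite{Ken}.

Many compact examples of closed $\G_2$-structures, such as those in \cite{Bry,CF,Fer}, are \emph{invariant}:
the manifold is the quotient $\Gamma\backslash\G$ of a simply connected Lie group by a cocompact discrete
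subgroup, and $\f$ lifts to a left-invariant form on $\G$. Fern\'andez, Fino and Raffero \cite{FFR} studied
exactness in this setting. They found exact $\G_2$-structures on some unimodular Lie algebras $\frg$, but
excluded compact quotients when $b_2(\frg)=b_3(\frg)=0$. Freibert and Salamon \cite{FS} excluded them whenever
$\frg$ has a nilpotent ideal of codimension one. Fino, Mart\'in-Merch\'an and Raffero then settled the
general case.

\begin{theorem}[{\cite[Theorem 1.1]{FMR}}]\label{Main}
Let $\G$ be a simply connected Lie group of dimension seven, and let $\Gamma\subset\G$ be a cocompact discrete
subgroup. Then no invariant $\G_2$-structure on $\Gamma\backslash\G$ is exact.
\end{theorem}

The proof in \cite{FMR} rests on the result of \cite{FS}, on the classification of unimodular non-solvable Lie
algebras with closed $\G_2$-structures \cite{FR}, and on the tables of six-dimensional unimodular solvable Lie
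algebras \cite{Boc}, whose entries are eliminated with the help of computer algebra. We know of no other proof.

In this note we prove Theorem \ref{Main} by restricting a primitive of $\f$ to a single abelian ideal $\fra$ of
$\frg=\mathrm{Lie}(\G)$. Solvable and non-solvable groups are treated together. In Section \ref{AlgSect} we show,
by linear algebra, that if $\frg$ acts on $\fra\neq0$ by traceless maps, then $\dim\fra=3$ and $\G$ has an open
orbit in $\fra$. In Section \ref{QuotSect} we choose $\fra$ so that $\Gamma$ preserves a lattice in it. An open
orbit then allows $\G$ to shrink a lattice vector to zero, which is impossible when $\Gamma\backslash\G$ is compact.

Besides textbook Lie theory and two pointwise identities for $\G_2$-structures, we quote only the classical
theorems of Mostow and Malcev on intersections of lattices with nilpotent normal subgroups. They hold in every
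dimension, and they replace the general results on lattices that are quoted in \cite{FMR}.

Several steps have antecedents. Testing an exact $3$-form on a pair of commuting vectors is an idea used in
\cite[Section 2]{FS} for the ascending central series. Proposition \ref{Closed} adds a dimension count to
integration by parts arguments of Fowdar \cite{Fow} and Kennon \cite{Ken}, see Remark \ref{Credit}. The trace
computation in Proposition \ref{Four} is an algebraic analogue of the fact that a compact radiant affine manifold
has no parallel volume form \cite{FGH}. The final step is the easy half of Mahler's compactness criterion.

\subsection*{Notation}
Lie groups are connected and Lie algebras are real. We identify $\Lambda^k\frg^*$ with the space of left-invariant
$k$-forms on $\G$. Thus, for $\xi\in\frg^*$ and $\alpha\in\Lambda^2\frg^*$,
\[
d\xi(x,y)=-\xi([x,y]),\qquad d\alpha(x,y,z)=-\sum_{\mathrm{cyclic}}\alpha([x,y],z).
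\]
The space of closed $2$-forms on $\frg$ is denoted by $Z^2(\frg)$.

\section{The case of unimodular Lie algebras}\label{AlgSect}

Throughout this section, $\frg$ is a seven-dimensional Lie algebra and $\f=d\alpha$ is a $\G_2$-structure on it,
with $\alpha\in\Lambda^2\frg^*$. We assume that $\frg$ is unimodular, that is, $\tr\ad_z=0$ for all $z\in\frg$.

\begin{definition}
An ideal $\fra\subset\frg$ is \emph{traceless} if $\tr(\ad_z|_\fra)=0$ for all $z\in\frg$.
\end{definition}

Our aim is the following result, which is the combination of Propositions \ref{Low} and \ref{Four} below.

\begin{theorem}\label{Alg}
If $\fra\neq0$ is a traceless abelian ideal of $\frg$, then $\dim\fra=3$ and $[\frg,v]=\fra$ for some $v\in\fra$.
\end{theorem}

We first recall two identities valid for any $\G_2$-structure, see \cite[Section 2]{Bry}. In terms of the metric
and the volume form induced by $\f$, they read
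\begin{align}
\iota_x\f\W\iota_x\f\W\f&=6\,|x|^2\,\vol, && x\in\frg,\label{seven}\\
\beta\W\beta\W\f&=-|\beta|^2\,\vol, && \beta\in\Lambda^2_{14},\label{fourteen}
\end{align}
where $\Lambda^2_{14}\subset\Lambda^2\frg^*$ is the $14$-dimensional subspace corresponding to the Lie algebra of
$\G_2$. For $x\neq0$, contracting \eqref{seven} with $x$ gives $(\iota_x\f)^3\neq0$, so $\iota_x\f$ induces a
non-degenerate $2$-form on the vector space $\frg/\R x$. In particular,
\begin{equation}\label{cross}
\f(\cdot,x,y)\neq0\quad\text{whenever $x$ and $y$ are linearly independent.}
\end{equation}

Next, a form $\Omega$ of top degree on any Lie algebra satisfies $d\iota_z\Omega=-(\tr\ad_z)\,\Omega$. Hence
\emph{every $(n-1)$-form on an $n$-dimensional unimodular Lie algebra is closed}.

\begin{proposition}\label{Closed}
The center of $\frg$ is trivial, and $\dim Z^2(\frg)\leq6$.
\end{proposition}

\begin{proof}
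Let $V=Z^2(\frg)\oplus\R\alpha$. If $\beta\in V$, then $d\beta=c\,\f$ for some $c\in\R$. The form
$\beta\W\beta\W\f$ equals $d(\beta\W\beta\W\alpha)$ if $c=0$, and $\frac1{3c}\,d(\beta\W\beta\W\beta)$ if $c\neq0$.
As all $6$-forms on $\frg$ are closed,
\[
\beta\W\beta\W\f=0\qquad\text{for all }\beta\in V.
\]
By \eqref{fourteen} we have $V\cap\Lambda^2_{14}=0$. Therefore $\dim V\leq21-14=7$, and $\dim Z^2(\frg)\le 6$.
If $x$ is central, then $d\iota_x\f=\mathcal L_x\f=0$. Thus $\iota_x\f\in V$, and \eqref{seven} gives $x=0$.
\end{proof}

\begin{remark}\label{Credit}
On a compact manifold with an exact $\G_2$-structure, the case $c=0$ corresponds to the absence of infinitesimal
symmetries and of closed $2$-forms of type $\Lambda^2_{14}$, proved in \cite[Theorem 4.15]{Fow}; see also \cite{PR}.
The case $c\neq0$ appears in \cite[Section 3]{Ken}. For invariant forms one can also count dimensions, and the
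resulting bound says that $b_2(\frg)<b_1(\frg)$.
\end{remark}

Now let $\fra\neq0$ be a traceless abelian ideal. For $x,y\in\fra$ and $z\in\frg$, the equation $\f=d\alpha$ becomes
\begin{equation}\label{restrict}
\f(z,x,y)=-\alpha([z,x],y)-\alpha(x,[z,y]).
\end{equation}

\subsection{The case of dimension at most three}

\begin{proposition}\label{Low}
If $\dim\fra\leq3$, then $\dim\fra=3$ and $[\frg,v]=\fra$ for some $v\in\fra$.
\end{proposition}

\begin{proof}
A traceless ideal of dimension one is central, which Proposition \ref{Closed} forbids. If $\fra$ has a basis
$(x,y)$, then \eqref{restrict} gives $\f(z,x,y)=-\tr(\ad_z|_\fra)\,\alpha(x,y)=0$ for all $z\in\frg$,
contradicting \eqref{cross}.

So $\dim\fra=3$. Fix a non-zero $\nu\in\Lambda^3\fra^*$, and write $\alpha|_\fra=\iota_v\nu$ with $v\in\fra$. Since
$\ad_z|_\fra$ is traceless, it annihilates $\nu$, and \eqref{restrict} gives
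\[
\f(z,x,y)=-\nu(v,[z,x],y)-\nu(v,x,[z,y])=\nu([z,v],x,y).
\]
If the subspace $[\frg,v]$ were contained in a plane $\langle x,y\rangle\subset\fra$, this would vanish for all
$z\in\frg$, again contradicting \eqref{cross}. Hence $[\frg,v]=\fra$.
\end{proof}

\subsection{The case of dimension at least four}

\begin{proposition}\label{Four}
The dimension of $\fra$ cannot be four or more.
\end{proposition}

\begin{proof}
By \eqref{restrict}, $\f$ vanishes on $\fra$. For $0\neq x\in\fra$, the subspace $\fra/\R x$ is then isotropic in
the six-dimensional symplectic space $(\frg/\R x,\iota_x\f)$. Thus $\dim\fra\leq4$.

Suppose that $\dim\fra=4$. The Lie algebra $\frg/\fra$ is three-dimensional, and it is unimodular because $\frg$ is
unimodular and $\fra$ is traceless. Its $2$-forms are therefore closed, and they pull back to a three-dimensional
subspace $U\subset Z^2(\frg)$. Choose a subspace $E\subset\frg^*$ that restricts isomorphically onto $\fra^*$. By
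Proposition \ref{Closed}, $\dim(Z^2(\frg)/U)\leq3<\dim E$, so there is a non-zero $\xi\in E$ with $d\xi\in U$.
This means that $\xi$ vanishes on $[\frg,\fra]$ but not on $\fra$.

The three-dimensional space $\frb=\fra\cap\ker\xi$ contains $[\frg,\fra]$. Hence it is an abelian ideal, and it is
traceless because $\frg$ acts trivially on $\fra/\frb$. By Proposition \ref{Low}, $[\frg,v]=\frb$ for some
$v\in\frb$. Comparing dimensions, we see that
\[
T:\frg/\fra\to\frb,\qquad T(y+\fra)=[y,v],
\]
is a linear isomorphism. Choose $z\in\frg$ with $[z,v]=v$. The Jacobi identity gives
\begin{equation}\label{Jacobi}
[z,[y,v]]=[[z,y],v]+[y,v],\qquad y\in\frg,
\end{equation}
that is, $T^{-1}\circ\ad_z|_\frb\circ T=\ad_z|_{\frg/\fra}+\mathrm{Id}$. Taking traces, we get $0=0+3$, a
contradiction.
\end{proof}

\begin{remark}
Theorem \ref{Alg} also yields \cite[Theorem 3.2]{FMR}, which says that $\frg$ cannot be solvable and \emph{strongly
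unimodular}. The latter condition requires each $\ad_z$ to be traceless on the successive quotients of the
descending central series of the nilradical $\frn$. It implies unimodularity, as $[\frg,\frg]\subset\frn$. Under this
condition, the last non-zero term $\fra$ of the series is a traceless abelian ideal with $[\frn,\fra]=0$. Choose
$v\in\fra$ with $[\frg,v]=\fra$, and $z\in\frg$ with $[z,v]=v$. Since $[[z,y],v]=0$, the identity \eqref{Jacobi}
gives $\ad_z|_\fra=\mathrm{Id}$, which is not traceless.
\end{remark}

\section{The case of compact quotients}\label{QuotSect}

Let now $\G$ be a simply connected Lie group with Lie algebra $\frg$, let $\Gamma\subset\G$ be a cocompact discrete
subgroup, and let $M=\Gamma\backslash\G$. Left-invariant vector fields and forms descend to $M$. We shall deduce
Theorem \ref{Main} from Theorem \ref{Alg} and two standard facts. The first is the usual averaging argument
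(cf.~\cite{Bel}), which shows that a primitive of $\f$ may be taken to be invariant.

\begin{proposition}\label{Average}
The Lie algebra $\frg$ is unimodular. If $\f\in\Lambda^3\frg^*$ is exact on $M$, then $\f=d\alpha$ for some
$\alpha\in\Lambda^2\frg^*$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an invariant volume form with $\int_M\Omega=1$. For $x\in\frg$ and $f\in C^\infty(M)$, we have
$d(f\,\iota_x\Omega)=(x(f)-f\tr\ad_x)\,\Omega$. Stokes' theorem gives first $\tr\ad_x=0$, by taking $f=1$, and then
$\int_Mx(f)\,\Omega=0$ for all $f$. If $\f=d\beta$ with $\beta\in\Omega^2(M)$, then for $x,y,z\in\frg$
\[
\f(x,y,z)=\sum_{\mathrm{cyclic}}\bigl(x(\beta(y,z))-\beta([x,y],z)\bigr).
\]
The left-hand side is constant. Integrating, we obtain $\f=d\alpha$, where $\alpha(x,y)=\int_M\beta(x,y)\,\Omega$.
\end{proof}

The second fact is a consequence of the following classical theorems.
\begin{enumerate}[a)]
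\item (Mostow \cite[Lemma 3.9]{Mos}; see also \cite[Theorem 1.3]{Gen}.) If a connected Lie group has no non-trivial
compact connected semisimple normal subgroup, then each of its lattices meets the nilradical $\mathrm N$ in a lattice
of $\mathrm N$.
\item (Malcev; see \cite[Chapter II]{Rag}.) A lattice in a simply connected nilpotent Lie group meets each term of the
descending central series in a lattice of that term.
\end{enumerate}

\begin{proposition}\label{Lattice}
If $\frg$ is not semisimple, then it has an abelian ideal $\fra\neq0$ containing an $\Ad(\Gamma)$-invariant lattice
$L\cong\Z^{\dim\fra}$.
\end{proposition}

\begin{proof}
The sum $\frk$ of the compact simple ideals of $\frg$ is a semisimple ideal, possibly zero, and hence a direct
summand: $\frg=\frk\oplus\frg'$. Accordingly $\G=\mathrm K\times\G'$, where $\mathrm K$ is compact and $\G'$
satisfies the hypothesis of a). As $\mathrm K$ is compact, the projection $\Gamma'$ of $\Gamma$ to $\G'$ is discrete
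and cocompact.

The nilradical $\mathrm N$ of $\G'$ is simply connected, and it is non-trivial since $\frg$ is not semisimple. Let
$\fra$ be the last non-zero term of the descending central series of its Lie algebra. This is an abelian ideal of
$\frg$. By a) and b), $L=\{x\in\fra:\exp x\in\Gamma'\}$ is a lattice in $\fra$. It is preserved by $\Ad(\Gamma')$, and
so by $\Ad(\Gamma)$, because $\mathrm K$ acts trivially on $\frg'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $M$ has an invariant $\G_2$-structure $\f$ that is exact. By Proposition \ref{Average}, the results of
Section \ref{AlgSect} apply to $(\frg,\f)$. By Proposition \ref{Closed}, the map $d:\frg^*\to Z^2(\frg)$ is not
injective, so $[\frg,\frg]\neq\frg$ and $\frg$ is not semisimple. Take $L\subset\fra$ as in Proposition
\ref{Lattice}, and a compact set $C\subset\G$ with $\G=C\,\Gamma$.

The homomorphism $\G\to\R_{>0}$, $g\mapsto|\det(\Ad_g|_\fra)|$, is trivial on $\Gamma$, since $\Gamma$ preserves $L$.
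It is therefore bounded, and hence trivial. Thus $\fra$ is traceless. By Theorem \ref{Alg}, $\dim\fra=3$ and there
are $y_1,y_2,y_3\in\frg$ such that the polynomial
\[
P(w)=\det\bigl([y_1,w],[y_2,w],[y_3,w]\bigr),\qquad w\in\fra,
\]
is not identically zero. A non-zero polynomial cannot vanish on a whole lattice, so $P(w)\neq0$ for some $w\in L$.
Then $w\neq0$ and $[\frg,w]=\fra$. Choosing $z\in\frg$ with $[z,w]=-w$, we get
\[
\Ad_{\exp(tz)}w=e^{-t}w\longrightarrow0\qquad\text{as }t\to+\infty.
\]
On the other hand, $\Ad(\G)\,w\subset\Ad(C)(L\smallsetminus\{0\})$, and this set is bounded away from zero because
$C$ is compact and $L$ is discrete. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel}
F.~A.~Belgun. On the metric structure of non-K\"ahler complex surfaces.
\emph{Math. Ann.} \textbf{317} (2000), 1--40.

\bibitem{Boc}
C.~Bock. On low-dimensional solvmanifolds.
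\emph{Asian J. Math.} \textbf{20} (2016), 199--262.

\bibitem{Bry}
R.~L.~Bryant. Some remarks on $\G_2$-structures.
In \emph{Proceedings of G\"okova Geometry-Topology Conference 2005}, 75--109, 2006. arXiv:math/0305124.

\bibitem{CF}
D.~Conti, M.~Fern\'andez. Nilmanifolds with a calibrated $\G_2$-structure.
\emph{Differential Geom. Appl.} \textbf{29} (2011), 493--506.

\bibitem{Fer}
M.~Fern\'andez. An example of a compact calibrated manifold associated with the exceptional Lie group $\G_2$.
\emph{J. Differential Geom.} \textbf{26} (1987), 367--370.

\bibitem{FFR}
M.~Fern\'andez, A.~Fino, A.~Raffero. Exact $\G_2$-structures on unimodular Lie algebras.
\emph{Monatsh. Math.} \textbf{193} (2020). arXiv:1904.11066.

\bibitem{FMR}
A.~Fino, L.~Mart\'in-Merch\'an, A.~Raffero. Exact $\G_2$-structures on compact quotients of Lie groups.
arXiv:2108.11664.

\bibitem{FR}
A.~Fino, A.~Raffero. Closed $\G_2$-structures on non-solvable Lie groups.
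\emph{Rev. Mat. Complut.} \textbf{32} (2019). arXiv:1712.09664.

\bibitem{Fow}
U.~Fowdar. $S^1$-invariant Laplacian flow. arXiv:2007.05130.

\bibitem{FS}
M.~Freibert, S.~Salamon. Closed $\G_2$-eigenforms and exact $\G_2$-structures.
\emph{Rev. Mat. Iberoam.} \textbf{38} (2022). arXiv:2101.10061.

\bibitem{FGH}
D.~Fried, W.~Goldman, M.~W.~Hirsch. Affine manifolds with nilpotent holonomy.
\emph{Comment. Math. Helv.} \textbf{56} (1981), 487--523.

\bibitem{Gen}
A.~Geng. When are radicals of Lie groups lattice-hereditary?
\emph{New York J. Math.} \textbf{21} (2015), 321--331. arXiv:1501.04216.

\bibitem{Ken}
A.~Kennon. Remarks on exact $\G_2$-structures on compact manifolds. arXiv:2202.04240.

\bibitem{Mos}
G.~D.~Mostow. Arithmetic subgroups of groups with radical.
\emph{Ann. of Math. (2)} \textbf{93} (1971), 409--438.

\bibitem{PR}
F.~Podest\`a, A.~Raffero. On the automorphism group of a closed $\G_2$-structure.
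\emph{Q. J. Math.} \textbf{70} (2019). arXiv:1801.06674.

\bibitem{Rag}
M.~S.~Raghunathan. \emph{Discrete subgroups of Lie groups}.
Ergebnisse der Mathematik und ihrer Grenzgebiete 68, Springer, 1972.

\end{thebibliography}

\end{document}
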